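\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\into}{\int_\Omega}
\newcommand{\intT}{\int_0^{T'}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\boldsymbol\nu}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\hbeta}{\widehat\beta}
\newcommand{\hpi}{\widehat\pi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Global strong solutions for a thermodynamically consistent\\[1mm]
Cahn--Hilliard tumor model with Fourier's law\\[1mm]
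and logarithmic entropy in three dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study a nonisothermal Cahn--Hilliard system for tumor growth in which the heat balance is not linearized. Specific heat and conductivity are constant, the dissipation $|\nabla\mu|^2$ acts as a heat source, and the absolute temperature multiplies the logarithmic mixing entropy. In three dimensions the energy is supercritical for the scaling of the system. We prove that global strong solutions exist for data of any size if the oscillation of the configurational entropy is less than $c_V\log(11/8)$, where $c_V$ is the specific heat. For the Flory--Huggins entropy this holds when $c_V\ge2.18\,k_B$, a range containing the Dulong--Petit value $3k_B$. The temperature stays bounded and bounded away from zero. The solution is unique until it touches a pure phase, and this never happens if the potential contains a square-root barrier. The proof converts a bound of Carnot type into a reverse H\"older inequality in time for the dissipation.

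\medskip\noindent{\bf Key words:} Cahn--Hilliard equation, nonisothermal model, Fourier's law, logarithmic potential, global strong solutions, tumor growth.

\medskip\noindent{\bf AMS (MOS) Subject Classification:} 35K61, 35K35, 35D35, 35B65, 80A22, 35Q92.
\end{abstract}

\section{Introduction}

A diffuse interface description of a tumor under thermal therapy has to couple phase separation with a heat balance. Cavalleri, Colli and Rocca \cite{CCR25} established well-posedness for such a model of Caginalp type, and then studied its optimal control \cite{CCR26}. Their heat balance is linear, and their potential is regular, so the phase field may leave its physical range. Here we remove both simplifications, while keeping a constant specific heat and Fourier's law. The result appears to be new also for plain phase separation, without nutrient or growth.

\medskip\noindent\textbf{The PDE system.} Let $\Omega\subset\RR^3$ be a bounded smooth domain and $T>0$. In $Q:=\Omega\times(0,T)$ we consider
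\begin{subequations}\label{sys}
\begin{align}
&c_V\dt\theta-\theta\,\dt B(\phi)-\kappa\Delta\theta=|\nabla\mu|^2+u,\label{heat}\\
&\dt\phi-\Delta\mu=S(\theta,\phi,\sigma),\label{ch1}\\
&\mu=-\Delta\phi+F'(\phi)+\theta B'(\phi)-\chi\sigma,\label{ch2}\\
&\dt\sigma-\Delta(\sigma-\chi\phi)=R(\theta,\phi,\sigma),\label{nut}
\end{align}
\end{subequations}
together with
\begin{gather}
\dn\theta=\dn\phi=\dn\mu=\dn\sigma=0\quad\text{on }\partial\Omega\times(0,T),\label{bc}\\
\theta(0)=\theta_0,\quad\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0\quad\text{in }\Omega.\label{ic}
\end{gather}
The unknowns are the absolute temperature $\theta>0$, the phase field $\phi\in[-1,1]$, the chemical potential $\mu$ and the nutrient $\sigma$. The heat source $u$ represents the therapy. The main example is the regular solution free energy of Cahn and Hilliard \cite{CH58}, also named after Flory and Huggins:
\begin{equation}\label{FH}
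B=k_B\hbeta,\quad F(r)=-\tfrac12k_B\theta_cr^2,\quad
\hbeta(r):=\tfrac12\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big].
\end{equation}

Thermodynamically consistent models of phase separation go back to \cite{PF90,AP92,MS05}. The coupling \eqref{heat}--\eqref{ch2}, with $B$ linear and with a fluid flow, was studied by Eleuteri, Rocca and Schimperna. They obtained weak solutions in three dimensions when specific heat and conductivity grow like powers of $\theta$ \cite{ERS15}, and stronger solutions in two dimensions \cite{ERS16}. Generalized solutions and weak-strong uniqueness are treated in \cite{La21}. The closest tumor model is that of Ipocoana \cite{Ip22}, who constructed weak entropy solutions for linear $B$, a regular potential and a growing conductivity. An Allen--Cahn variant is analyzed in \cite{GIM25}.

For a mass flux driven by $\nabla(\mu/\theta)$, Marveggio and Schimperna \cite{MaS21} found entropy and weak solutions, and observed that Fourier's law lies outside their approach. For other temperature-dependent Cahn--Hilliard systems, classical solutions are known locally in time \cite{DLSS24,GGKT26}. The global solutions of \cite{BF26} require a modified thermal energy and carry a defect measure. We know of no earlier global strong solutions to \eqref{heat}--\eqref{ch2} for large data in three dimensions, and of no global existence result of any kind for the choice \eqref{FH}.

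The obstruction is one of scaling. If $F$, $\kappa$, $\chi$ and the sources are dropped, then \eqref{heat}--\eqref{ch2} is invariant under
\[
(\theta,\phi,\mu)\mapsto(\lambda^2\theta,\phi,\lambda^2\mu)(\lambda x,\lambda^4t).
\]
This multiplies the energy by $\lambda^{-1}$, so the energy does not control small scales. Fourier conduction is too slow to help at those scales.

Our starting point is that only a fraction $1-e^{-\osc B/c_V}$ of the dissipated heat can be turned back into work, up to an error due to conduction. With the convexity of $B$, this leads to an inequality of the form
\[
e^{-\osc B/c_V}\int_{t_1}^{t_2}\norm{\nabla\mu}_{L^2}^2\le\norm{\nabla\mu(t_1)}_{L^2}\int_{t_1}^{t_2}\norm{\nabla\mu}_{L^2}+\text{errors}.
\]
As in Gehring's lemma \cite{Ge73}, higher integrability in time follows. When the constant on the left exceeds $8/11$, the gain is enough to close the second energy estimate. The conduction error is controlled by a Hardy inequality for $\nabla B(\phi)$ whose leading constant is independent of the data.

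\medskip\noindent\textbf{Derivation of the model.} Take the free energy density
\[
\tfrac12|\nabla\phi|^2+F(\phi)+\theta B(\phi)-c_V\theta(\log\theta-1)+\tfrac12\sigma^2-\chi\sigma\phi .
\]
Its variational derivatives in $\phi$ and $\sigma$ are $\mu$ and $\sigma-\chi\phi$, and \eqref{ch1}, \eqref{nut} are the corresponding mass balances. The entropy density is $s=c_V\log\theta-B(\phi)$, and \eqref{heat} reads
\[
\theta\,\dt s-\kappa\Delta\theta=|\nabla\mu|^2+u.
\]
As in \cite{Ip22}, the heat released by the nutrient and by the reactions is neglected. If $S=u=0$ and $\chi=0$, the subsystem \eqref{heat}--\eqref{ch2} conserves energy and produces entropy. Choosing $B$ linear, freezing the factor $\theta$ in \eqref{heat} and dropping $|\nabla\mu|^2$ gives the nonviscous form of the equations in \cite{CCR25}.

\medskip\noindent\textbf{Plan of the paper.} Section~\ref{s:prel} collects the linear tools, and Section~\ref{s:main} states the results. Global existence is proved in Section~\ref{s:ex}. Section~\ref{s:reg} treats separation and higher regularity, and Section~\ref{s:cd} treats continuous dependence.

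\section{Notation and preliminaries}\label{s:prel}

\textbf{Notation.} We put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=\{f\in H^2(\Omega):\dn f=0\}$. The norms of $H$, $L^p(\Omega)$ and $V^*$ are written $\norm\cdot$, $\norm\cdot_p$ and $\norm\cdot_*$, and $\norm f_V^2=\norm f^2+\norm{\nabla f}^2$. The mean value of $f$ is $\overline f$. We omit the time interval from Bochner spaces, and set $W^{j,1}_r:=L^r(W^{j,r}(\Omega))\cap W^{1,r}(L^r(\Omega))$. For a function $\Psi$ on $[-1,1]$, let $\osc\Psi:=\max\Psi-\min\Psi$.

\medskip\noindent\textbf{The Neumann--Laplace operator.} Let $\cA:=I-\Delta$ with Neumann conditions, and let $X^\alpha_r=D(\cA^{\alpha/2})$ be its scale of fractional power spaces over $L^r(\Omega)$. We set
\[
\cX:=X^{7/4}_{24}\times X^{13/4}_{24}\times X^{7/4}_{24}\subset C^1(\overline\Omega)\times C^3(\overline\Omega)\times C^1(\overline\Omega).
\]
The factors are Bessel potential spaces with the condition $\dn f=0$, and also $\dn\Delta f=0$ for the middle one. The operators $-\Delta$ and $\Delta^2$ have maximal $L^r$-regularity on each $X^\alpha_r$, $1<r<\infty$ (see \cite{DHP03}). The heat semigroup preserves positivity. On bounded time intervals it satisfies
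\begin{equation}\label{semi}
\norm{e^{t\Delta}f}_\infty+t^{1/2}\norm{\nabla e^{t\Delta}f}_\infty\le Ct^{-3/(2p)}\norm f_p,\qquad
\norm{\Delta e^{t\Delta}f}_\infty\le Ct^{-1}\norm f_\infty .
\end{equation}

We need one maximal regularity estimate with an explicit constant. For $2<q<\infty$ and $\kappa>0$,
\begin{equation}\label{mr}
y(t)=\kappa\int_0^te^{-\kappa(t-s)\cA}f(s)\,\mathrm ds\quad\Longrightarrow\quad\norm y_{L^q(V)}\le\sqrt{q/2}\,\norm f_{L^q(V^*)}.
\end{equation}
This follows from a classical duality argument. Let $y_j$ and $f_j$ be the coefficients of $\cA^{1/2}y$ and $\cA^{-1/2}f$ in an orthonormal eigenbasis. Then $y_j=k_j*f_j$, where $k_j$ is a decreasing probability density on $(0,\infty)$, and so $y_j^2\le k_j*f_j^2$. For $h\ge0$ we get $\int h\sum y_j^2\le\int(M^+h)\sum f_j^2$, with $M^+$ the one-sided maximal operator. By the Hardy--Littlewood theorem, $M^+$ has norm at most $q/2$ on $L^{(q/2)'}$, which gives \eqref{mr}.

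\medskip\noindent\textbf{Useful inequalities.} We use the Gagliardo--Nirenberg inequalities, in particular
\begin{equation}\label{GN}
\norm f_r\le C\norm f^{1-j}\norm f_{H^2}^{j},\quad j=\tfrac34-\tfrac3{2r},\quad 2\le r\le\infty,\qquad\norm f_V^2\le C\norm f\norm f_{H^2}.
\end{equation}
Every convex $\Psi\in C^0([-1,1])\cap C^1(-1,1)$ satisfies
\begin{equation}\label{cvx}
\Psi'(r)(r-y)\ge-\osc\Psi\qquad\text{for }|r|<1,\ |y|\le1.
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on the data and may vary. Further dependence is shown by a subscript.

\section{Hypotheses and main results}\label{s:main}

The domain $\Omega\subset\RR^3$ is bounded, connected and of class $C^\infty$, and $T>0$ is arbitrary.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $c_V,\kappa>0$ and $\chi\ge0$ are constants. Moreover, $u\in L^\infty(Q)$ and $0\le u\le M$.
\item\label{H2} $S$ and $R$ are smooth on $(0,\infty)\times[-1,1]\times\RR$, and
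\begin{gather*}
|S|+\theta|\partial_\theta S|+|\partial_\phi S|+|\partial_\sigma S|\le C,\qquad|R|\le C(1+|\sigma|),\\
S(\theta,1,\sigma)\le0\le S(\theta,-1,\sigma).
\end{gather*}
\item\label{H3} With $\hbeta$ as in \eqref{FH},
\[
B=k_B\hbeta+B_0,\qquad F=F_1+\hpi,\qquad F_1(r)=\alpha\hbeta(r)-\delta\sqrt{1-r^2}.
\]
Here $B_0,\hpi\in C^\infty([-1,1])$, $B_0$ is convex, and $k_B,\alpha,\delta\ge0$ are not all zero.
\item\label{H4} $\osc B<c_V\log(11/8)$.
\item\label{H5} $\theta_0,\sigma_0\in C^2(\overline\Omega)$ and $\phi_0\in C^4(\overline\Omega)$. They satisfy $\theta_0>0$ and $|\phi_0|<1$ in $\overline\Omega$, and $\dn\theta_0=\dn\sigma_0=\dn\phi_0=\dn\Delta\phi_0=0$.
\end{enumerate}

\begin{remark}
Hypothesis \ref{H4} does not involve the initial data, $\Omega$, $T$, $\kappa$, $F$ or the sources. For \eqref{FH} we have $\osc B=k_B\log2$, so it holds if $c_V\ge2.18\,k_B$. It therefore holds for the Dulong--Petit value $c_V=3k_B$, at every quench depth $\theta_c$. A linear latent heat $B(r)=-\ell r$ with a logarithmic $F$ is covered if $2|\ell|<c_V\log(11/8)$. We do not claim that the constant is optimal, and we do not know whether \ref{H4} can be removed.
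\end{remark}

\begin{remark}
Hypothesis \ref{H2} allows $S=R=0$. It also allows saturated proliferation, apoptosis and thermal killing at the interface, such as
\[
S=\Big(\lambda_P\tanh\sigma-\lambda_A-\lambda_E\frac\theta{1+\theta}\Big)(1-\phi^2),
\]
and the nutrient source of \cite{CCR25} with smooth coefficients and constant supply.
\end{remark}

\begin{defn}\label{def}
A strong solution is a quadruplet $(\theta,\phi,\mu,\sigma)$ such that $\theta>0$ and $|\phi|<1$ a.e.,
\begin{equation}\label{class}
\begin{gathered}
\theta,\sigma\in H^1(H)\cap L^\infty(V)\cap L^2(W),\qquad\theta,\,1/\theta\in L^\infty(Q),\\
\phi\in H^1(V)\cap L^\infty(W^{2,6}(\Omega)),\qquad\mu\in L^\infty(V)\cap L^2(H^3(\Omega)),\\
F'(\phi),\,B'(\phi)\in L^\infty(L^6(\Omega)),\qquad\dt B(\phi)\in L^2(L^5(\Omega)),
\end{gathered}
\end{equation}
and \eqref{sys}--\eqref{ic} hold almost everywhere.
\end{defn}

\begin{thm}[Existence of global strong solutions]\label{t:ex}
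Assume \ref{H1}--\ref{H5}. Then \eqref{sys}--\eqref{ic} has a strong solution on $[0,T]$. Its norms in \eqref{class} are bounded by a constant that depends on $u$ only through $M$.
\end{thm}

By \eqref{class}, $\phi$ is continuous on $\overline Q$. We call a strong solution \emph{separated on} $[0,T']$ if $|\phi|\le1-\varepsilon$ on $\overline\Omega\times[0,T']$ for some $\varepsilon>0$.

\begin{thm}[Regularity]\label{t:reg}
Assume \ref{H1}--\ref{H5}, and consider a strong solution on $[0,T']$, where $T'\le T$.
\begin{enumerate}[(i)]
\item If $\delta>0$, it is separated, with $\varepsilon$ depending only on the data and the norms in \eqref{class}.
\item If it is separated, then $\theta,\sigma\in W^{2,1}_r$ and $\phi\in W^{4,1}_r$ for all $r<\infty$. Its norm in $C^0([0,T'];\cX)$ is bounded in terms of the data, $\varepsilon$ and the norms in \eqref{class}. If $u$ is smooth, the solution is smooth on $\overline\Omega\times(0,T']$.
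\end{enumerate}
\end{thm}

\begin{thm}[Continuous dependence]\label{t:cd}
Consider two strong solutions, separated on $[0,T']$, whose initial data and heat sources satisfy \ref{H1}--\ref{H5}. Then $y_i=(\theta_i,\phi_i,\sigma_i)$, $i=1,2$, satisfy
\[
\norm{y_1-y_2}_{C^0([0,T'];\cX)}\le C\big(\norm{y_1(0)-y_2(0)}_{\cX}+\norm{u_1-u_2}_{L^\infty(Q)}\big),
\]
where $C$ depends on the quantities in Theorem~\ref{t:reg}(ii). If one strong solution is separated on $[0,T']$, every strong solution with the same data coincides with it there. In particular, for $\delta>0$ the problem is globally well posed.
\end{thm}

\begin{remark}
For $\delta=0$ we do not prove uniqueness beyond a first contact with $\pm1$. To our knowledge, whether such a contact can occur in three dimensions is open even for the isothermal equation.
\end{remark}

\section{Existence of strong solutions}\label{s:ex}

Replacing $(\theta,B,\kappa)$ by $(c_V\theta,B/c_V,\kappa/c_V)$, we assume from now on that $c_V=1$. We write
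\[
b:=B(\phi),\qquad w:=\theta e^{-b},\qquad z:=\dt\phi,\qquad g:=|\nabla\mu|^2,\qquad\omega:=\osc B.
\]
Thus $w$ is the exponential of the entropy, and $c\theta\le w\le C\theta$. Since $e^{-\omega}>8/11$, we can fix $k$ and $q$ such that
\begin{equation}\label{kq}
\frac73<q<\frac{54}{23},\qquad\frac{2q-2}{2q-1}<k<e^{-\omega}.
\end{equation}

\subsection{The approximated problem}\label{s:app}

Until Subsection~\ref{s:lim} we suppose that $u$ is smooth and $\delta>0$. Equation \eqref{heat} is equivalent to $\dt w=e^{-b}(\kappa\Delta\theta+g+u)$, whose variational form is
\begin{equation}\label{weq}
\into\dt w\,\zeta+\kappa\into(\nabla w+w\nabla b)\cdot(\nabla\zeta-\zeta\nabla b)=\into e^{-b}(g+u)\zeta,\qquad\zeta\in V.
\end{equation}
Put $G:=F'(\phi)+we^bB'(\phi)-\chi\sigma$, so that $\mu=G-\Delta\phi$. The problem becomes
\begin{equation}\label{semil}
\begin{aligned}
\dt w-\kappa\Delta w&=\kappa\big(2\nabla b\cdot\nabla w+w\Delta b+w|\nabla b|^2\big)+e^{-b}(g+u),\\
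\dt\phi+\Delta^2\phi&=\Delta G+S,\\
\dt\sigma-\Delta\sigma&=R-\chi\Delta\phi,
\end{aligned}
\end{equation}
with $\dn w=\dn\phi=\dn\Delta\phi=\dn\sigma=0$.

\medskip\noindent\textbf{Local-in-time existence.} The right-hand side of \eqref{semil} maps the open set $\{w>0,\ |\phi|<1\}\subset\cX$ smoothly into $\cX_0:=X^0_{24}\times X^{-1/4}_{24}\times X^0_{24}$. It is Lipschitz on bounded sets on which $w$ and $1-|\phi|$ stay away from zero. The linear semigroup maps $\cX_0$ into $\cX$ with norm at most $Ct^{-7/8}$. By the semilinear theory in \cite[Sections~3.3--3.4]{He81}, there is a unique maximal solution, continuous with values in $\cX$. It can be continued as long as it stays in a set of the kind just described.

For $t>0$ this solution is $C^\infty$ in time with values in $\cX$. It is then smooth in space as well, because each application of elliptic regularity to \eqref{semil} gains half a derivative in every component.

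\subsection{A priori estimates}

We work on a compact subinterval $[0,T']$ of the interval of existence. The constants do not depend on $T'$. They depend on $u$ only through $M$, and on $\delta$ only through an upper bound. The initial data enter only through their norm in $\cX$, $\min\theta_0$ and $\max|\phi_0|$. We may therefore suppose that the solution is smooth up to $t=0$: otherwise start at $t_0>0$ and let $t_0\to0$.

\medskip\noindent\textbf{First a priori estimate.} Let $E(\phi):=\into(\frac12|\nabla\phi|^2+F(\phi))$. Equations \eqref{heat}--\eqref{ch2} give the balances of energy and entropy
\begin{gather}
\ddt\Big(E(\phi)+\into\theta\Big)=\into(\mu S+\chi\sigma z+u),\label{energy}\\
\dt\log w=\kappa\Delta\log\theta+\kappa|\nabla\log\theta|^2+(g+u)/\theta.\label{entropy}
\end{gather}
Set $\mathcal E:=E(\phi)+\into(\theta-\log w+\frac12\sigma^2-\chi\sigma\phi)$. Testing \eqref{nut} by $\sigma-\chi\phi$, we obtain
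\[
\ddt\mathcal E+\kappa\norm{\nabla\log\theta}^2+\norm{\nabla(\sigma-\chi\phi)}^2\le\into\big(\mu S+u+R(\sigma-\chi\phi)\big).
\]
By \ref{H2}, $-C(1+\phi)\le S\le C(1-\phi)$. Hence \eqref{cvx} gives $F'(\phi)S\le C$ and $B'(\phi)S\le C$. Also, $|\nabla S|\le C(|\nabla\log\theta|+|\nabla\phi|+|\nabla\sigma|)$. By \eqref{ch2},
\[
\into\mu S\le\norm{\nabla\phi}\norm{\nabla S}+C(1+\norm\theta_1+\norm\sigma).
\]
The inequalities of Young and Gronwall now yield
\begin{equation}\label{e1}
\norm\theta_{L^\infty(L^1)}+\norm\phi_{L^\infty(V)}+\norm\sigma_{L^\infty(H)\cap L^2(V)}+\norm S_{L^2(V)}+\norm{\dt\sigma}_{L^3(V^*)}\le C.
\end{equation}
The last bound comes from \eqref{mr}, since $\dt\sigma+\cA\sigma$ is bounded in $L^\infty(V^*)$.

\medskip\noindent\textbf{First a priori estimate consequences.} We have $\ddt(1\pm\overline\phi)\ge-C(1\pm\overline\phi)$, so $|\overline\phi|\le1-c$. Taking $y=\overline\phi\pm c$ in \eqref{cvx} gives $\Psi'(r)(r-\overline\phi)\ge c|\Psi'(r)|-C$ for $\Psi=F_1,B$. The usual test of \eqref{ch2} by $\phi-\overline\phi$ then bounds $\into(|F'(\phi)|+\theta|B'(\phi)|)$ by $C(1+\norm{\nabla\mu}_1)$. Therefore
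\begin{equation}\label{mean}
|\overline\mu|\le C(1+\norm{\nabla\mu}_1).
\end{equation}
Choose $C_0\ge1$ so that $\norm\mu_1\sup|S|\le C_0(1+\norm{\nabla\mu})$, and define
\[
v(t):=\norm{\nabla\mu(t)}+C_0.
\]
By \eqref{ch1} and \eqref{mean}, for all times $t$ and $t'$,
\begin{equation}\label{v}
\norm\mu_V+\norm z_*\le Cv,\qquad\Big|\into\mu(t)z(t')\Big|\le v(t)v(t').
\end{equation}

\medskip\noindent\textbf{A Hardy inequality.} We claim that, for all $\xi\in V$ and all integers $n\ge2$,
\begin{gather}
\norm{\xi\nabla b}\le\tfrac14\norm{\nabla\xi}+m\norm\xi,\qquad\norm{\xi\nabla\phi}\le C(\norm{\nabla\xi}+m\norm\xi),\label{hardy}\\
\norm{\nabla b}\le C_nv^{1/n},\label{gradb}
\end{gather}
where
\[
m(t):=C\min\big\{(1+\norm{\mu(t)}_4)^{4/5},\ v(t)^{2/3}\big\}.
\]

Let $r_0\in[-1,1]$ be a minimum point of $B$. Then $B'$ is bounded near $r_0$, and all powers of $|B'|$ are integrable. Suppose that $\gamma\in C^1(-1,1)$ has the sign of $r-r_0$ and satisfies $|\gamma(r)|\le C|r-r_0|$. Then $\gamma B'\ge0$, and $\gamma F'\ge-C$ by \eqref{cvx}. Testing \eqref{ch2} by $\gamma(\phi)\xi^2$ gives
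\begin{equation}\label{gam}
\into\gamma'(\phi)|\nabla\phi|^2\xi^2\le2\into|\gamma(\phi)\xi||\nabla\phi||\nabla\xi|+C\into(1+|\mu|+|\sigma|)\xi^2.
\end{equation}
With $\gamma(r)=\int_{r_0}^r|B'|^n$ and $\xi=1$ we get $\into|B'(\phi)|^n|\nabla\phi|^2\le C_nv$. H\"older's inequality and \eqref{e1} then give \eqref{gradb}.

For \eqref{hardy}, put $\beta_*:=|B'|+\frac1{200}$, $B_*(r):=|\int_{r_0}^r\beta_*|$ and $\lambda:=\frac29$. By \ref{H4}, $B_*\le\omega+\frac1{100}<\frac13$, so $B_*/\lambda<\frac32<\frac\pi2$. Choose
\[
\gamma(r):=\int_{r_0}^r\frac{\beta_*^2}{\cos^2(B_*/\lambda)}.
\]
Since $\beta_*$ is nondecreasing as one moves away from $r_0$, we have $|\gamma|\le\lambda\beta_*\tan(B_*/\lambda)$. Hence $\gamma'-\gamma^2/\lambda^2\ge\beta_*^2$. Young's inequality in \eqref{gam} yields
\[
\into\beta_*(\phi)^2|\nabla\phi|^2\xi^2\le\lambda^2\norm{\nabla\xi}^2+C\into(1+|\mu|+|\sigma|)\xi^2.
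\]
For $p>3/2$ and $\eta>0$, interpolation gives
\[
\into|f|\xi^2\le\eta\norm\xi_V^2+C_\eta\norm f_p^{2p/(2p-3)}\norm\xi^2.
\]
We apply this to $\sigma$ with $p=2$, and to $\mu$ with $p=4$ or $p=6$. Since $\lambda<\frac14$, \eqref{hardy} follows.

\medskip\noindent\textbf{Second a priori estimate.} Take $\zeta=w^{-1/8}$ in \eqref{weq}, and set $\xi:=w^{7/16}$. Then
\[
\frac87\ddt\into w^{7/8}=\kappa\into\Big(\frac27\nabla\xi+\xi\nabla b\Big)\cdot\Big(\frac{16}7\nabla\xi+\xi\nabla b\Big)+\into e^{-b}(g+u)w^{-1/8}.
\]
With $x=\norm{\nabla\xi}$ and $y=\norm{\xi\nabla b}$, the first integral on the right is at least $(\frac27x-y)(\frac{16}7x-y)$. This is nonnegative if $y\le\frac27x$. Otherwise \eqref{hardy} gives $x\le28m\norm\xi$ and $y\le8m\norm\xi$. Since $\norm\xi\le C$ by \eqref{e1}, the integral is at least $-Cm^2$ in both cases. Thus $J:=\into g\,\theta^{-1/8}$ satisfies $\intT J\le C+C\intT m^2$.

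On the other hand, $\norm{\nabla\mu}_{16/9}^2\le J\norm\theta_1^{1/8}$ and $W^{1,16/9}(\Omega)\subset L^4(\Omega)$. By \eqref{mean}, $\norm\mu_4^2\le C(1+J)$, and so $m^2\le C(1+J)^{4/5}$. We conclude that
\begin{equation}\label{e2}
\intT\!\!\into g\,\theta^{-1/8}+\norm\mu_{L^2(L^4)}+\norm m_{L^{5/2}(0,T')}\le C.
\end{equation}

\medskip\noindent\textbf{Second a priori estimate consequences.} We show that
\begin{equation}\label{pos}
\theta\ge c>0.
\end{equation}
By \eqref{entropy}, $(\dt-\kappa\Delta)\log w\ge\kappa\Delta b$. Hence
\begin{equation}\label{duh}
\log w(t)\ge-C+\kappa\int_0^te^{\kappa\tau\Delta}\Delta b(t-\tau)\,\mathrm d\tau.
\end{equation}
For $N>0$, define a convex function $B_N$ by
\[
B_N(r_0)=B(r_0),\qquad B_N'(r)=\sgn(r-r_0)\min\{|B'(r)|,N|r-r_0|\}.
\]
We have $|B'-B_N'|\le|B'|^{3/2}(N|r-r_0|)^{-1/2}$, so $|B-B_N|\le CN^{-1/2}$. Moreover, $B_N'B'\ge0$, and $B_N'F'\ge-CN$ by \eqref{cvx}. Therefore \eqref{ch2} gives
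\[
\Delta B_N(\phi)\ge B_N'(\phi)\Delta\phi\ge-CN(1+|\mu|+|\sigma|).
\]
Split $b=B_N(\phi)+(B-B_N)(\phi)$ with $N=\tau^{-1/16}$, and apply \eqref{semi}:
\[
e^{\kappa\tau\Delta}\Delta b\ge-C\tau^{-7/16}(1+\norm\mu_4+\norm\sigma_4)-C\tau^{-31/32}.
\]
By \eqref{e1} and \eqref{e2}, the integral in \eqref{duh} is bounded below. This proves \eqref{pos}.

\medskip\noindent\textbf{Third a priori estimate.} Define
\begin{gather*}
A(t):=v^{14/3}+\norm{\nabla\mu}_{H^2}^2+\norm z_V^2+\into\theta\big(B''(\phi)+B'(\phi)^2\big)z^2,\\
Y:=1+\max_{[0,T']}v^2+\intT A,\qquad D:=1+\intT v^2,\qquad\Lambda:=(Y/D)^{1/4}\ge1.
\end{gather*}
Our goal is to bound $Y$. In this step we prove the sublinear estimate
\begin{equation}\label{e3}
\intT\norm{\nabla\theta}^q\le CY^{1-2\varepsilon_0},\qquad\varepsilon_0:=\frac{54-23q}{70}>0.
\end{equation}

\emph{Bounds for the heating.} By \eqref{GN},
\begin{equation}\label{g0}
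\norm g_\infty\le Cv^{1/2}A^{3/4},\qquad\norm g\le Cv^{5/4}A^{3/8},\qquad\norm{\nabla g}\le Cv^{3/4}A^{5/8}.
\end{equation}
Since $m\le Cv^{2/3}$ and $v^{7/6}\le A^{1/4}$, inequality \eqref{hardy} gives $\norm{e^{-b}g}_V\le Cv^{3/4}A^{5/8}$. By H\"older's inequality in time,
\begin{equation}\label{g1}
\intT\norm g_\infty\le CD\Lambda^3,\qquad\intT\norm{e^{-b}g}_V\le CD\Lambda^{5/2}.
\end{equation}
Using \eqref{e1}, \eqref{e2} and \eqref{g1}, we find
\[
\intT\!\!\into g\le\Big(\intT\!\!\into g\,\theta^{-1/8}\Big)^{8/9}\Big(\intT\!\!\into g\,\theta\Big)^{1/9}\le C(D\Lambda^3)^{1/9}.
\]
Hence
\begin{equation}\label{D}
D\le C\Lambda^{3/8},\qquad Y\le C\Lambda^{35/8}.
\end{equation}

\emph{The $L^2$ estimate.} Taking $\zeta=w$ in \eqref{weq} gives
\[
\frac12\ddt\norm w^2+\kappa\norm{\nabla w}^2\le\kappa\norm{w\nabla b}^2+C(1+\norm g_\infty).
\]
By \eqref{hardy}, \eqref{e2}, \eqref{g1} and Gronwall's lemma,
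\begin{equation}\label{L2}
\norm w_{L^\infty(H)\cap L^2(V)}+\norm{mw}_{L^{5/2}(H)}\le CZ,\qquad Z:=D^{1/2}\Lambda^{3/2}.
\end{equation}

\emph{The $L^q$ estimate.} Let $K:=D^{1/2}\Lambda\ge1$, and let $\Pi$ be the spectral projection of $\cA$ for the interval $[1,K^2]$. Interpolation between $L^\infty(V)$ and $L^2(V)$ gives
\begin{equation}\label{low}
\norm{\Pi w}_{L^q(V)}\le CK^{1-2/q}Z.
\end{equation}
We treat $(I-\Pi)w$ by duality. Let $\Phi$ have norm one in $L^{q'}(V^*)$, and solve
\[
-\dt\zeta+\kappa\cA\zeta=\kappa(I-\Pi)\Phi,\qquad\zeta(T')=0.
\]
Then
\begin{equation}\label{zeta}
\norm\zeta_{L^{q'}(V)}\le\sqrt{q/2},\qquad\norm\zeta_{L^{10}(H)}\le C,\qquad\norm\zeta_{L^\infty(V^*)}\le CK^{-2/q}.
\end{equation}
The first bound is the dual of \eqref{mr}. The second holds because $e^{-\kappa\tau\cA}$ maps $V^*$ to $H$ with norm at most $C\tau^{-1/2}$, and $q'>5/3$. The third holds because $e^{-\kappa\tau\cA}(I-\Pi)$ has norm at most $e^{-\kappa K^2\tau}$ on $V^*$.

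Inserting $\zeta$ in \eqref{weq}, we obtain
\[
\kappa\intT\langle\Phi,(I-\Pi)w\rangle=\langle\zeta(0),w(0)\rangle+\intT\!\!\into\big(e^{-b}(g+u)+\kappa w\big)\zeta+\kappa\intT\mathcal P,
\]
where $\mathcal P:=\into(\zeta\nabla b\cdot\nabla w-w\nabla b\cdot\nabla\zeta+w\zeta|\nabla b|^2)$. By \eqref{hardy},
\[
|\mathcal P|\le\tfrac9{16}\norm w_V\norm\zeta_V+2m\norm w\norm\zeta_V+2m\big(\norm w_V+m\norm w\big)\norm\zeta.
\]
The last two terms have time integral at most $CZ$, by \eqref{e2}, \eqref{L2} and \eqref{zeta}. Here we use $q<\frac52$ and $\frac25+\frac12+\frac1{10}=1$. By \eqref{g1}, the term containing $g$ is at most
\[
CK^{-2/q}D\Lambda^{5/2}=CK^{1-2/q}Z.
\]
The terms containing $w(0)$, $u$ and $\kappa w$ are at most $CZ$. Since $\frac9{16}\sqrt{q/2}<\frac23$, adding \eqref{low} yields
\[
\norm w_{L^q(V)}\le\tfrac23\norm w_{L^q(V)}+CK^{1-2/q}Z.
\]
Finally, $\norm{\nabla\theta}\le C(\norm w_V+m\norm w)$ by \eqref{hardy}. Hence, by \eqref{D},
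\[
\intT\norm{\nabla\theta}^q\le CK^{q-2}Z^q=CY\,D^{q-2}\Lambda^{5q/2-6}\le CY\Lambda^{-(54-23q)/8}\le CY^{1-2\varepsilon_0},
\]
which is \eqref{e3}.

\medskip\noindent\textbf{Fourth a priori estimate.} This is the Carnot bound. Let $t_1<t_2$, let subscripts denote values at these times, and put $\psi:=\phi_2-\phi_1$. Since $e^B$ and $F_1$ are convex,
\begin{align*}
\theta_2-\theta_1&=e^{b_2}(w_2-w_1)+w_1(e^{b_2}-e^{b_1})\ge e^{b_2}(w_2-w_1)+\theta_1B'(\phi_1)\psi,\\
E(\phi_2)-E(\phi_1)&\ge\into\big(-\Delta\phi_1+F'(\phi_1)\big)\psi-C\norm\psi^2.
\end{align*}
We insert these inequalities in \eqref{energy}, integrated over $(t_1,t_2)$, and get
\begin{equation}\label{carnot0}
\into e^{b_2}(w_2-w_1)\le-\into\mu_1\psi+C\norm\psi^2+\int_{t_1}^{t_2}\!\!\into\big(\mu S+u+\chi(\sigma-\sigma_1)z\big).
\end{equation}
By \eqref{e1} and \eqref{v}, we have $\into(\mu S+u)\le Cv$ and
\begin{gather*}
-\into\mu_1\psi\le v(t_1)\int_{t_1}^{t_2}v,\qquad\norm\psi^2\le\norm\psi_V\norm\psi_*\le C\int_{t_1}^{t_2}v,\\
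\int_{t_1}^{t_2}\!\!\into(\sigma-\sigma_1)z=\int_{t_1}^{t_2}\langle\dt\sigma,\phi_2-\phi\rangle\le C\int_{t_1}^{t_2}\norm{\dt\sigma}_*.
\end{gather*}
By the equation for $w$ and \eqref{gradb}, the left-hand side of \eqref{carnot0} equals
\[
\int_{t_1}^{t_2}\!\!\into e^{b_2-b}\big(g+u-\kappa\nabla\theta\cdot\nabla(b_2-b)\big)\ge\int_{t_1}^{t_2}\Big(e^{-\omega}\norm{\nabla\mu}^2-C_nY^{1/(2n)}\norm{\nabla\theta}\Big).
\]
Fix $n$ so that $q/(2n)\le\varepsilon_0$. We have $\norm{\nabla\mu}^2\ge v^2-Cv$, and the gap $e^{-\omega}-k>0$ absorbs all terms $Cv$ up to a constant. We arrive at
\begin{equation}\label{carnot}
k\int_{t_1}^{t_2}v^2\le v(t_1)\int_{t_1}^{t_2}v+\int_{t_1}^{t_2}h,\qquad h:=C\big(1+\norm{\dt\sigma}_*+Y^{1/(2n)}\norm{\nabla\theta}\big).
\end{equation}
By \eqref{e1} and \eqref{e3}, $\intT h^q\le CY^{1-\varepsilon_0}$.

\medskip\noindent\textbf{Fourth a priori estimate consequences.} Let $y>v(0)$. Since $v$ is continuous, $\{v>y\}$ is a countable disjoint union of intervals, and $v=y$ at the left endpoint of each. Summing \eqref{carnot} over these intervals gives
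\[
k\int_{\{v>y\}}v^2\le y\int_{\{v>y\}}v+\int_{\{v>y\}}h.
\]
Multiply by $(2q-2)y^{2q-3}$ and integrate over $y>v(0)$. This yields
\[
\Big(k-\frac{2q-2}{2q-1}\Big)\intT v^{2q}\le v(0)^{2q-2}\intT v^2+\intT h\,v^{2q-2}.
\]
The coefficient on the left is positive by \eqref{kq}. Young's inequality therefore gives $\intT v^{2q}\le CY^{1-\varepsilon_0}$.

Next, test \eqref{ch2} by $-\Delta\phi$. Since $\norm{\nabla b}\le Cm$ by \eqref{hardy}, we get
\[
\norm{\Delta\phi}^2\le C(v+\norm{\nabla\sigma}+m\norm{\nabla\theta}).
\]
Parabolic regularity for \eqref{nut} then shows that
\begin{equation}\label{e4}
P:=1+\intT\big(v^{2q}+\norm{\nabla\theta}^2\big)+\norm\sigma_{H^1(H)\cap L^\infty(V)\cap L^2(W)}^2\le CY^{1-\varepsilon_0}.
\end{equation}

\medskip\noindent\textbf{Fifth a priori estimate.} We claim that
\begin{equation}\label{e5}
\intT\!\!\into\frac{|\Delta\theta|^2}\theta\le CY.
\end{equation}
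We use the standard computation for the Fisher information, in the form familiar from chemotaxis \cite{Wi12,MiS14}. The function $\rho:=\sqrt\theta$ solves
\begin{equation}\label{rho}
\dt\rho=\kappa\Big(\Delta\rho+\frac{|\nabla\rho|^2}\rho\Big)+\frac12\rho\,\dt b+\frac{g+u}{2\rho}.
\end{equation}
Put $l:=\log\rho$ and $I:=\into\rho^2|\nabla^2l|^2$. Integration by parts gives
\begin{gather*}
\into\Delta\rho\Big(\Delta\rho+\frac{|\nabla\rho|^2}\rho\Big)=I-\frac12\int_{\partial\Omega}\dn|\nabla\rho|^2,\\
\into\rho^2|\nabla l|^4=-\frac12\into\rho^2\big(|\nabla l|^2\Delta l+2\nabla^2l\,\nabla l\cdot\nabla l\big).
\end{gather*}
The second identity implies $\into\rho^2|\nabla l|^4\le CI$, whence $\norm{\nabla^2\rho}^2+\into|\Delta\theta|^2/\theta\le CI$. Since $\dn\rho=0$, we have $|\dn|\nabla\rho|^2|\le C|\nabla\rho|^2$ on $\partial\Omega$. By the trace inequality and $\norm\rho\le C$, the boundary term is at most $\frac12I+C$ in absolute value. Moreover, $|\nabla g|\le2\sqrt g\,|\nabla^2\mu|$, so
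\[
-\into\frac g{2\rho}\Delta\rho=\frac12\into\big(\nabla g\cdot\nabla l-g|\nabla l|^2\big)\le\frac12\norm{\nabla^2\mu}^2.
\]
Testing \eqref{rho} by $-\Delta\rho$, and using \eqref{pos} for the term in $u$, we obtain
\[
\frac12\ddt\norm{\nabla\rho}^2+cI\le C\Big(1+\norm{\nabla^2\mu}^2+\into\theta|\dt b|^2\Big)\le CA.
\]
This proves \eqref{e5}.

\medskip\noindent\textbf{Sixth a priori estimate.} Differentiate \eqref{ch2} in time and test by $z=\Delta\mu+S$. Substituting $\dt\theta$ from \eqref{heat} and using $F''\ge-C$, we find
\begin{equation}\label{second}
\begin{split}
&\ddt\Big(\frac12\norm{\nabla\mu}^2-\into S\mu\Big)+\norm z_V^2+\into\theta\big(B''(\phi)+B'(\phi)^2\big)z^2\\
&\quad\le\Big[C\norm z^2+\into\big(\chi z\,\dt\sigma-\mu\,\dt S-u\,\dt b\big)\Big]-\into g\,\dt b-\kappa\into\Delta\theta\,\dt b\\
&\quad=:I_1+I_2+I_3.
\end{split}
\end{equation}
We show that $\intT|I_i|\le C\eta Y+C_\eta P$ for $i=1,2,3$ and every $\eta\in(0,1)$.

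For $I_1$, note that $\norm z^2\le CvA^{1/2}$ by \eqref{v}. By \ref{H2}, \eqref{heat} and \eqref{pos},
\[
|\dt S|\le C\big(1+|z|+|\dt\sigma|+|\dt b|+\theta^{-1/2}|\Delta\theta|+g\big),\qquad\norm{\dt b}^2\le CA.
\]
By \eqref{g0}, $\into g|\mu|\le Cv^{9/4}A^{3/8}\le\eta A+C_\eta v^{18/5}$. The required bound follows from \eqref{e5} and Young's inequality.

For $I_2$, note that $|B'|^a\le C_a(1+B'')$ for every $a>0$, by \ref{H3}. Let $2\le p<6$, and define $\vartheta\in(0,1]$ by $\frac1p=\frac{1-\vartheta}6+\frac\vartheta2$. By \eqref{pos},
\begin{equation}\label{bt}
\norm{\dt b}_p\le\norm z_6^{1-\vartheta}\,\big\lVert|B'(\phi)|^{1/\vartheta}z\big\rVert^{\vartheta}\le C_pA^{1/2}.
\end{equation}
Take $j:=\frac{q-2}{2q-2}\in(\frac18,\frac16)$ and $p:=\frac3{4j}<6$. Then \eqref{GN} gives
\[
|I_2|\le\norm{\nabla\mu}_{2p'}^2\norm{\dt b}_p\le Cv^{2-2j}A^{j+1/2}\le\eta A+C_\eta v^{2q}.
\]

For $I_3$, truncate $\hbeta'$ at a high level. This gives $B'=\beta_1+\beta_2$, where $\beta_1$ is Lipschitz on $[-1,1]$ and $\beta_2^2\le\eta^2B''$. By \eqref{e5},
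\[
\intT\!\!\into|\Delta\theta\,\beta_2(\phi)z|\le C\eta Y.
\]
We also have $m\norm z\le Cv^{7/6}A^{1/4}\le CA^{1/2}$. So \eqref{hardy} yields
\[
\Big|\into\Delta\theta\,\beta_1(\phi)z\Big|\le C_\eta\norm{\nabla\theta}\big(\norm{\nabla z}+\norm{z\nabla\phi}\big)\le\eta A+C_\eta\norm{\nabla\theta}^2.
\]

Now integrate \eqref{second} in time. We have $|\into S\mu|\le Cv$ and $v^{14/3}\le v^{2q}$. Elliptic regularity in \eqref{ch1} gives $\norm{\nabla\mu}_{H^2}\le C(\norm z_V+\norm S_V)$. Hence, by \eqref{e1} and \eqref{e4},
\[
Y\le C\eta Y+C_\eta Y^{1-\varepsilon_0},
\]
where the first constant does not depend on $\eta$. Choosing $\eta$ small, we conclude that
\begin{equation}\label{Y}
Y\le C.
\end{equation}

\medskip\noindent\textbf{Sixth a priori estimate consequences.} By \eqref{Y}, \eqref{g0} and \eqref{bt}, $g$ is bounded in $L^1(L^\infty)\cap L^2(H)$ and $\dt b$ is bounded in $L^2(L^5)$. Duhamel's formula for \eqref{heat} gives
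\[
\norm{\theta(t)}_\infty\le C+C\int_0^t(t-s)^{-3/10}\norm{\dt b}_5\norm\theta_\infty\,\mathrm ds\le C+C\Big(\int_0^t\norm{\dt b}_5^2\norm\theta_\infty^2\Big)^{1/2}.
\]
Thus $\theta\le C$ by Gronwall's lemma. Then $\dt\theta-\kappa\Delta\theta$ is bounded in $L^2(H)$, so $\theta$ is bounded in $H^1(H)\cap L^\infty(V)\cap L^2(W)$.

By \eqref{ch2}, the function $-\Delta\phi+F_1'(\phi)+k_B\theta\hbeta'(\phi)$ is now bounded in $L^\infty(L^6)$. Both singular terms have the sign of $\phi$. Test by $(F_1'(\phi)+k_B\hbeta'(\phi))^5$ and use \eqref{pos}. This bounds $F'(\phi)$ and $B'(\phi)$ in $L^\infty(L^6)$, and hence $\phi$ in $L^\infty(W^{2,6})$. All the norms in \eqref{class} are therefore bounded by $C$.

\medskip\noindent\textbf{Global-in-time existence.} We apply Theorem~\ref{t:reg}, whose proof does not use global existence. It shows that the solution stays in a bounded subset of $\cX$ on which $w$ and $1-|\phi|$ are bounded away from zero, independently of $T'$. So the solution extends to $[0,T]$.

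\subsection{Passage to the limit}\label{s:lim}

Let $\delta\ge0$ and $u$ be as in Theorem~\ref{t:ex}. Take $\delta_n:=\delta+1/n$, and smooth $u_n\to u$ in $L^2(Q)$ with $0\le u_n\le M$. The corresponding solutions are bounded in the norms of \eqref{class}, uniformly in $n$. Along a subsequence they converge weakly-$*$ in those spaces. By the Aubin--Lions lemma,
\[
\phi_n\to\phi\ \text{ in }C^0(\overline Q)\cap C^0([0,T];V),\qquad\theta_n\to\theta,\ \ \sigma_n\to\sigma\ \text{ in }L^2(V)\text{ and a.e.}
\]
Since $k_B+\alpha+\delta>0$, Fatou's lemma and the $L^6$ bounds give $|\phi|<1$ a.e. Hence $F_n'(\phi_n)+\theta_nB'(\phi_n)$ converges to $F'(\phi)+\theta B'(\phi)$ a.e., and therefore in $L^2(Q)$.

By \eqref{ch2}, $\mu_n\to\mu$ in $L^2(V^*)$. Interpolation with the bound in $L^2(W)$ gives convergence in $L^2(V)$, so $|\nabla\mu_n|^2\to|\nabla\mu|^2$ in $L^1(Q)$. Finally, $\dt B(\phi_n)\to\dt B(\phi)$ weakly in $L^2(Q)$, while $\theta_n$ and the sources converge strongly there. Every term in \eqref{sys}--\eqref{ic} passes to the limit, and Theorem~\ref{t:ex} is proved.\qed

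\section{Regularity}\label{s:reg}

We prove Theorem~\ref{t:reg}. All spaces refer to the interval $(0,T')$.

\medskip\noindent\textbf{Separation.} We use the well-known argument for strongly singular potentials (cf.\ \cite{MZ04}). If $\delta>0$, the bound for $F'(\phi)$ gives $\into(1-|\phi(t)|)^{-3}\le C_\delta$ for a.e.\ $t$. Also, $\phi(t)$ is uniformly Lipschitz, because $W^{2,6}(\Omega)\subset C^1(\overline\Omega)$. If $1-|\phi(t)|$ attains its minimum $\varepsilon$ at $x_0$, then
\[
\into(\varepsilon+C|x-x_0|)^{-3}\,\mathrm dx\le C_\delta.
\]
The integral diverges as $\varepsilon\to0$, uniformly in $x_0\in\overline\Omega$. Since $\phi$ is continuous, (i) follows.

\medskip\noindent\textbf{Higher regularity.} Suppose that the solution is separated. Then it satisfies \eqref{semil}. Since $R-\chi\Delta\phi\in L^\infty(L^6)$, estimate \eqref{semi} shows that $\sigma$ and $\nabla\sigma$ are bounded.

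We have $\theta\,\dt b\in L^2(L^6)$, and $g\in L^{4/3}(L^\infty)$ by \eqref{GN}. Apply \eqref{semi} to \eqref{heat}, with the kernels $t^{-3/4}$ and $t^{-1/2}$ respectively. Young's convolution inequality gives
\[
\nabla\theta\in L^{7/2}(L^\infty)\cap L^\infty(H)\subset L^{11/2}(L^{11/2}).
\]

Assume now that $\nabla\theta\in L^r(L^r)$ for some $r\ge11/2$. Then $G\in L^r(X^1_r)$. Maximal regularity for $\Delta^2$ on $X^{-1}_r$ gives $\phi\in L^r(X^3_r)$, and so $\nabla\mu\in L^r(L^r)$. The right-hand side of the first equation in \eqref{semil} is therefore in $L^{r/2}(L^{r/2})$, and $w\in W^{2,1}_{r/2}$. By the parabolic embedding \cite[Chapter~II, Lemma~3.3]{LSU68}, $\nabla w$ and $\nabla\theta$ belong to $L^{r^*}(L^{r^*})$. Here $r^*$ is any finite number if $r\ge10$, and otherwise
\[
\frac1{r^*}=\frac2r-\frac15\le\frac1r-\frac1{55}.
\]

After finitely many steps, $w,\sigma\in W^{2,1}_r$ for every $r<\infty$. Then $\Delta G\in L^r(L^r)$, so $\phi\in W^{4,1}_r$ and $\theta\in W^{2,1}_r$. For large $r$, the trace theorem gives the bound in $C^0([0,T'];\cX)$. The solution is thus the unique mild solution of \eqref{semil}. If $u$ is smooth, it is smooth for $t>0$ by the argument of Subsection~\ref{s:app}, which does not need $\delta>0$.\qed

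\section{Continuous dependence}\label{s:cd}

We prove Theorem~\ref{t:cd}. By Theorem~\ref{t:reg}, the triples $\tilde y_i:=(w_i,\phi_i,\sigma_i)$ are mild solutions of \eqref{semil}. They remain in a subset of $\cX$ on which the right-hand side is Lipschitz into $\cX_0$. Hence $d(t):=\norm{\tilde y_1(t)-\tilde y_2(t)}_{\cX}$ satisfies
\[
d(t)\le Cd(0)+C\norm{u_1-u_2}_{L^\infty(Q)}+C\int_0^t(t-s)^{-7/8}d(s)\,\mathrm ds.
\]
The singular Gronwall lemma \cite[Lemma~7.1.1]{He81} gives the estimate for $\tilde y_1-\tilde y_2$. The change of variables $\theta=we^{B(\phi)}$ is bi-Lipschitz on such sets, so the estimate holds for $y_1-y_2$ as well.

Finally, suppose that one strong solution is separated on $[0,T']$, and consider another with the same data. The two agree on every interval $[0,t]\subset[0,T']$ on which the second is separated. By continuity of its phase field, the second cannot have a first contact with $\pm1$ in $[0,T']$. The two therefore agree on all of $[0,T']$. If $\delta>0$, Theorem~\ref{t:reg}(i) allows $T'=T$.\qed

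\begin{thebibliography}{GGKT26}\small
\bibitem[AP92]{AP92} H.~W. Alt, I. Paw\l ow. A mathematical model of dynamics of non-isothermal phase separation. \emph{Phys. D} 59 (1992).
\bibitem[BF26]{BF26} A. Brunk, M. Fritz. Generalised dissipative solutions for a non-isothermal phase-field system: existence, weak-strong uniqueness, and long-time behaviour. arXiv:2608.26297.
\bibitem[CH58]{CH58} J.~W. Cahn, J.~E. Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. \emph{J. Chem. Phys.} 28 (1958).
\bibitem[CCR25]{CCR25} G. Cavalleri, P. Colli, E. Rocca. Well-posedness for a fourth-order nonisothermal tumor growth model of Caginalp type. arXiv:2508.07979.
\bibitem[CCR26]{CCR26} G. Cavalleri, P. Colli, E. Rocca. Optimal control for a fourth-order nonisothermal tumor growth model of Caginalp type. arXiv:2604.24108.
\bibitem[DLSS24]{DLSS24} F. De Anna, C. Liu, A. Schl\"omerkemper, J.-E. Sulzbach. Temperature dependent extensions of the Cahn--Hilliard equation. \emph{Nonlinear Anal. Real World Appl.} 77 (2024).
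\bibitem[DHP03]{DHP03} R. Denk, M. Hieber, J. Pr\"uss. $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type. \emph{Mem. Amer. Math. Soc.} 166 (2003).
\bibitem[ERS15]{ERS15} M. Eleuteri, E. Rocca, G. Schimperna. On a non-isothermal diffuse interface model for two-phase flows of incompressible fluids. \emph{Discrete Contin. Dyn. Syst.} 35 (2015).
\bibitem[ERS16]{ERS16} M. Eleuteri, E. Rocca, G. Schimperna. Existence of solutions to a two-dimensional model for nonisothermal two-phase flows of incompressible fluids. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).
\bibitem[GIM25]{GIM25} S. Gatti, E. Ipocoana, A. Miranville. An Allen--Cahn tumor growth model with temperature. arXiv:2510.13283.
\bibitem[Ge73]{Ge73} F.~W. Gehring. The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \emph{Acta Math.} 130 (1973).
\bibitem[GGKT26]{GGKT26} M.-H. Giga, Y. Giga, N. Kajiwara, K. Tsuda. Remarks on temperature-dependent Cahn--Hilliard equations. arXiv:2610.13140.
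\bibitem[He81]{He81} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem[Ip22]{Ip22} E. Ipocoana. On a non-isothermal Cahn--Hilliard model for tumor growth. \emph{J. Math. Anal. Appl.} 506 (2022), 125665.
\bibitem[LSU68]{LSU68} O.~A. Lady\v zenskaja, V.~A. Solonnikov, N.~N. Ural'ceva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem[La21]{La21} R. Lasarzik. Analysis of a thermodynamically consistent Navier--Stokes--Cahn--Hilliard model. \emph{Nonlinear Anal.} 213 (2021).
\bibitem[MaS21]{MaS21} A. Marveggio, G. Schimperna. On a non-isothermal Cahn--Hilliard model based on a microforce balance. \emph{J. Differential Equations} 274 (2021).
\bibitem[MS05]{MS05} A. Miranville, G. Schimperna. Nonisothermal phase separation based on a microforce balance. \emph{Discrete Contin. Dyn. Syst. Ser. B} 5 (2005).
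\bibitem[MZ04]{MZ04} A. Miranville, S. Zelik. Robust exponential attractors for Cahn--Hilliard type equations with singular potentials. \emph{Math. Methods Appl. Sci.} 27 (2004).
\bibitem[MiS14]{MiS14} N. Mizoguchi, Ph. Souplet. Nondegeneracy of blow-up points for the parabolic Keller--Segel system. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014).
\bibitem[PF90]{PF90} O. Penrose, P.~C. Fife. Thermodynamically consistent models of phase-field type for the kinetics of phase transitions. \emph{Phys. D} 43 (1990).
\bibitem[Wi12]{Wi12} M. Winkler. Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops. \emph{Comm. Partial Differential Equations} 37 (2012).
\end{thebibliography}

\end{document}
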